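\documentclass[a4paper,12pt]{article}
\usepackage[width=15cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\LL}{\text{\L}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\End}{\mathrm{End}}

\begin{document}
\title{Diagram chasing in groups\\ has no complete system of axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The lemmas on kernels and cokernels which hold for abelian groups are exactly those which follow from the axioms of abelian categories. We show that no such description exists for the category $Gp$ of groups: its lemmas on kernels and cokernels form a $\Pi^1_1$-complete set. So they do not all follow from algebraic exponentiation, nor from any recursive system of first order axioms true in $Gp$. We show also that the lemmas which do follow from algebraic exponentiation are not implied by finitely many lemmas of groups, even in locally finite semi-abelian varieties.
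\end{abstract}

\textbf{Introduction}\\

By the embedding theorem for abelian categories \cite{Lu,Fr}, a lemma about the kernels and cokernels in a finite diagram holds in every abelian category as soon as it holds for abelian groups. A handful of axioms thus accounts for all such lemmas. Mac Lane's paper \cite{ML}, from which this theory grew, had all groups in view. The non-abelian side of his programme led to semi-abelian categories \cite{JMT}, and then to a growing list of additional axioms, each isolating a property of the category $Gp$ of groups. Bourn and Gray \cite{BG} found a common source for several of them in \emph{algebraic exponentiation} \cite{Gr}: a category $\mathbb C$ is \emph{locally algebraically cartesian closed} (l.a.c.c.) when all the functors
$$h^*:Pt_Y\mathbb C\rightarrow Pt_X\mathbb C$$
between its categories of split epimorphisms have right adjoints. They derived strong protomodularity and peri-abelianness from this axiom, and Cigoli, Gray and Van der Linden \cite{CGV} derived algebraic coherence.

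\smallskip

Two questions arise. Does algebraic exponentiation, possibly with further axioms, account for all the diagram lemmas of groups? Can the lemmas it does account for be summed up in a finite list? We shall answer both in the negative.

\smallskip

In Section 1) we say precisely what a diagram lemma is. In Section 2) we prove the main result, Theorem \ref{main}: \emph{the lemmas on kernels and cokernels which hold in $Gp$ form a $\Pi^1_1$-complete set}. This set is therefore not recursively enumerable, nor even definable in arithmetic. It follows that \emph{any recursive system of first order axioms true in $Gp$ has a model in which some lemma common to groups, rings and Lie algebras fails}. No such system can yield an embedding theorem into groups which respects kernels and cokernels. In Section 3) we use the Beck-Chevalley condition of \cite{BG} to derive from algebraic exponentiation an infinite sequence of explicit lemmas. In Section 4) we prove that \emph{no finite set of lemmas of groups, on finite limits, coequalizers and joins, implies this sequence} (Theorem \ref{second}). The models of Section 2) come from the completeness theorem of first order logic; those of Section 4) are explicit locally finite varieties. They show also that \emph{an algebraically coherent semi-abelian category need not embed in an l.a.c.c. one}, in contrast with the embedding of coherent categories in toposes.

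\smallskip

Diagram chasing for group-like structures is developed in \cite{BB,DGJRV}, and non-abelian embedding theorems, with targets other than $Gp$, in \cite{Ja}. Stewart \cite{St} shows that having a group operation among its terms is not a categorical property of a variety. The logic of abelian diagram chasing is studied in \cite{HRR,MP}. Note that mere undecidability is not the issue here: it follows from the word problem, already for abelian groups, and is compatible with a complete system of axioms. Our proofs owe something to several earlier ideas. That finite colimits can encode arithmetic is known in toposes from Freyd's description of the natural numbers \cite{Fr2}; here we have neither coproducts nor a subobject classifier, and we encode Harel's recurring dominoes \cite{Ha} instead. Theorem \ref{second} is in the spirit of Mal'cev's theorem on semigroups embeddable in groups \cite{Ma}, and its proof adapts the fact that algebras over dual quadratic operads have a Lie algebra as tensor product \cite{GK}. Obstructions to a variety of algebras being itself l.a.c.c. were found in \cite{GV}.

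\section{Diagram statements}

\subsection{Definition and examples}

We refer to \cite{BB} for semi-abelian categories. We fix a universe, so that $Gp$ is a structure for the first order language of categories. The following is a simple case of the description of exactness properties by sketches, as in \cite{JJ}.

\begin{defi}\label{stat}
A \emph{condition} on a diagram in a pointed category is an assertion of one of the following forms:
\begin{itemize}
\item[(a)] two parallel paths (possibly empty) have the same composite, or a path has zero composite;
\item[(b)] an arrow is a kernel, or a cokernel, of another one;
\item[(c)] a square is a pullback, or an arrow is a coequalizer of a pair of arrows, or a pair of arrows is jointly strongly epic.
\end{itemize}
A \emph{diagram statement} consists of a finite graph, finitely many conditions called hypotheses, and one condition called the conclusion. It \emph{holds} in $\mathbb C$ when every diagram of this shape in $\mathbb C$ which satisfies the hypotheses satisfies the conclusion. It is a \emph{kernel-cokernel statement} when it involves only (a) and (b).
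\end{defi}

Each diagram statement is a first order sentence. The five lemma and the $3\times 3$ lemma are finite conjunctions of diagram statements. So is algebraic coherence, which asks the functors $h^*$ to preserve jointly strongly epic pairs \cite{CGV}. In the semi-abelian context, so are strong protomodularity (a certain monomorphism is the kernel of its cokernel) and peri-abelianness (a certain coequalizer is stable under change of base).

\subsection{What kernels can express}

Let $\mathbb C$ be semi-abelian. An \emph{action} of $B$ on $X$ is a split extension $X\rightarrowtail X\rtimes B\rightleftarrows B$. Given actions of $B$ on $X$ and of $B'$ on $X'$, a map $g:X\rightarrow X'$ is \emph{equivariant along} $h:B\rightarrow B'$ when $g$ and $h$ underlie a morphism of split extensions, which is then unique. We omit $h$ when it is an identity. The \emph{restriction} along $h$ of an action on $X$ is the action for which $1_X$ is equivariant along $h$.

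\begin{lemma}\label{dict}
In a semi-abelian category, each of the following is expressed by finitely many auxiliary objects and arrows, subject to conditions of the forms (a) and (b):
\begin{enumerate}
\item an action, and the equivariance of a map;
\item a finite product, and a map into it with given components;
\item the fact that $X$ is abelian, and an equation between integral linear combinations of paths ending at $X$;
\item the fact that $g$ factors through the normal closure of the image of $f$.
\end{enumerate}
\end{lemma}
\proof
The first point is the definition. A product $X\times Y$ is a split extension with kernel $k:X\rightarrow P$, projection $p:P\rightarrow Y$ and section $s$, together with $r:P\rightarrow X$ such that $rk=1$ and $rs=0$; indeed $(r,p)$ is then invertible by the split short five lemma. An object $X$ is abelian when there is $m:X\times X\rightarrow X$ with $m(1,0)=1=m(0,1)$. This $m$ is unique and gives the sums of maps into $X$; negative terms can be moved to the other side of an equation. The last point says that $qg=0$, where $q$ is a cokernel of $f$.
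\endproof

\section{The category $Gp$ of groups}

Recall that a set of natural numbers is $\Pi^1_1$ when it is defined by a formula ``for all $Z\subset\mathbb N$, $\psi(n,Z)$'' with $\psi$ arithmetical, and \emph{$\Pi^1_1$-complete} when moreover every $\Pi^1_1$ set is its inverse image under some computable function. A $\Pi^1_1$-complete set is not arithmetical.

\begin{lemma}\label{upper}
The set of diagram statements which hold in $Gp$ is $\Pi^1_1$.
\end{lemma}
\proof
View a finite diagram of groups as a many-sorted structure. Each condition is the conjunction of a first order sentence and at most one sentence $\forall x\,\bigvee_n\psi_n(x)$, with $(\psi_n)$ a computable sequence of first order formulas. For instance, $q$ is a cokernel of $f$ when $q$ is surjective, $qf=0$, and each element of the kernel of $q$ is, for some $n$, a product of $n$ conjugates of values of $f$. So, in any counterexample, a countable elementary substructure containing a witness to the failure of the conclusion is again a counterexample. Being a counterexample is an arithmetical property of the code of a countable diagram.
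\endproof

\subsection{Recurring dominoes}

A \emph{domino system} $\mathcal T=(T,t_0,R_1,R_2)$ is a finite set $T$ with an element $t_0$ and two binary relations. A \emph{tiling} is a function $\theta:\mathbb N^2\rightarrow T$ such that, for all $i,j$:
$$(\theta(i,j),\theta(i+1,j))\in R_1,\qquad (\theta(i,j),\theta(i,j+1))\in R_2.$$
It is \emph{recurring} when $\theta(i,0)=t_0$ for infinitely many $i$. We shall use Harel's theorem \cite{Ha}: \emph{the set of domino systems which have no recurring tiling is $\Pi^1_1$-complete.}

We are going to represent the distance to the next occurrence of $t_0$ as the rank of an idempotent $f$. A cokernel will force this rank to be finite, because an element of a normal closure is a \emph{finite} product of conjugates.

\begin{defi}\label{config}
A \emph{$\mathcal T$-configuration} consists of:
\begin{itemize}
\item an elementary abelian $3$-group $W$ and a group $H$ acting on it;
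\item an elementary abelian $2$-group $S$ and a homomorphism $S\rightarrow H$;
\item two commuting automorphisms $a_1,a_2$ of the triple $(W,H,S)$, compatible with the action and with this homomorphism;
\item endomorphisms $\tau,u,v,f,c$ and $p_t$ $(t\in T)$ of $W$, with $\tau^2=1$ and $vu=1$.
\end{itemize}
The elements of $H$ and $S$ also denote the operators they induce on $W$. Put $e=1-uv$. For $x\in\End(W)$ and $z=(i,j)\in\mathbb Z^2$, put $\bar x=\tau x\tau$ and $x^z=a_1^ia_2^j\,x\,a_1^{-i}a_2^{-j}$. We require:
\begin{itemize}
\item[(C1)] $x\bar y=\bar yx$ for all $x,y\in\{u,v\}\cup H$, and $\tau e\bar e=e\bar e$;
\item[(C2)] $u$ and $v$ commute with $a_1$, $a_2$, $c$, the $p_t$ and the elements of $S$;
\item[(C3)] each $x\in\{e,f,c\}\cup\{p_t\mid t\in T\}$ is an idempotent commuting with $S$, and there is a homomorphism $r_x:S\rightarrow H$ such that $r_x(s)-1=x(s-1)$ on $W$;
\item[(C4)] $p_tp_{t'}=0$ for $t\neq t'$, and:
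$$p_t=p_t\sum_{(t,t')\in R_1}p_{t'}^{(1,0)}=p_t\sum_{(t,t')\in R_2}p_{t'}^{(0,1)},\qquad c=c\,c^{(1,0)}=c\sum_{t\in T}p_t;$$
\item[(C5)] $c\,(1-p_{t_0})\,(f-e-uf^{(1,0)}v)=0$;
\item[(C6)] the normal closure of $S$ in $W\rtimes S$ contains $W$, that is, $W=\sum_{s}(s-1)W$;
\item[(C7)] the normal closure of $r_e(S)$ in $H$ contains $r_f(S)$.
\end{itemize}
\end{defi}

Note that $vu=1$ gives $eu=0=ve$.

\begin{lemma}\label{Delta}
From $\mathcal T$ one can compute a kernel-cokernel statement $\Delta(\mathcal T)$ which holds in $Gp$ if and only if $ce\bar e=0$ in every $\mathcal T$-configuration.
\end{lemma}
\proof
We take $ce\bar e=0$ as the conclusion and translate Definition \ref{config} by Lemma \ref{dict}. An endomorphism commutes with $H$, or with $S$, when it is equivariant. The operator $u$ commutes with all the $\bar h$ when $\bar u$ commutes with $H$, and likewise for $v$. The operators $h$ commute with the operators $\bar h'$, for $h,h'\in H$, exactly when there is an action of $H\times H$ on $W$ such that $1_W$ is equivariant along the first injection $H\rightarrow H\times H$ and $\tau$ is equivariant along the second. For an idempotent $x$ commuting with $S$, the equation in (C3) amounts to $r_x(s)x=xs$ and $r_x(s)(1-x)=1-x$. These say that $x$ and $1-x$ are equivariant along $r_x$, starting respectively from the given action and from the trivial action of $S$ on $W$. All the rest is directly covered by Lemma \ref{dict}.
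\endproof

\subsection{From a tiling to a configuration}

\begin{prop}\label{model}
If $\mathcal T$ has a recurring tiling $\theta$, there is a $\mathcal T$-configuration with $ce\bar e\neq0$.
\end{prop}
\proof
Let $V$ be the $\mathbb F_3$-vector space with basis $b_0,b_1,\dots$ Let $W$, $H$ and $S$ be the groups of finitely supported functions from $\mathbb Z^2$ to $V\otimes V$, to $GL(V)$ and to $\{\pm1\}\subset GL(V)$ respectively. The group $H$ acts pointwise on the first tensor factor. Let $a_1,a_2$ be the translations $(a_1w)(i,j)=w(i+1,j)$ and $(a_2w)(i,j)=w(i,j+1)$. All the other operators will be pointwise; for such an operator we have $x^z(y)=x(y+z)$.

Let $\tau$ exchange the two tensor factors. Let $u,v$ act on the first factor by $ub_j=b_{j+1}$, $vb_{j+1}=b_j$ and $vb_0=0$. Then $e\bar e$ is the pointwise projection on the line spanned by $b_0\otimes b_0$, and (C1) holds. Let $p_t$ and $c$ be the multiplications by the characteristic functions of $\theta^{-1}(t)$ and of $\mathbb N\times\{0\}$. This gives (C2), (C4) and $ce\bar e\neq0$.

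For $i\geq0$, let $d(i)$ be the least $d\geq0$ such that $\theta(i+d,0)=t_0$. At the point $(i,0)$, let $f$ act on the first factor as the coordinate projection on the span of the $b_j$ with $j<d(i)$. Let $f$ be zero elsewhere. When $\theta(i,0)\neq t_0$ we have $d(i)=d(i+1)+1$, whence (C5). The formula $r_x(s)=1+x(s-1)$ defines the homomorphisms of (C3).

Finally let $s_y\in S$ take the value $-1$ at the point $y$ only. Then $s_y-1$ is the projection on the summand of $W$ at $y$, whence (C6). The element $r_f(s_y)$ is supported at $y$, where it changes the signs of finitely many $b_j$. So it is a product of conjugates of $r_e(s_y)$, whence (C7).
\endproof

\subsection{From a configuration to a tiling}

An arbitrary configuration need not look like the previous one. We shall nevertheless extract from it a field over which $e$ behaves as an operator of rank one. Let $\mathcal B\subset\End(W)$ be the bicommutant of the set $\mathcal A=\{u,v\}\cup H$.

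\begin{lemma}\label{field}
The ring $\mathcal B$ contains $e,f,c$ and the $p_t$, and is stable under the maps $x\mapsto x^z$. If $ce\bar e\neq0$, there are a field $K$, an additive map $\varphi:\mathcal B\rightarrow K$ and an element $s_0\in S$ such that:
\begin{enumerate}
\item $\varphi(x)=\varphi(exe)$ and $\varphi(xey)=\varphi(x)\varphi(y)$ for all $x,y\in\mathcal B$;
\item $\varphi(xy)=\varphi(x)\varphi(y)$ whenever $x$ or $y$ commutes with $e$;
\item $\varphi(1)=\varphi(c)=\varphi(s_0-1)=1$.
\end{enumerate}
\end{lemma}
\proof
The maps $x\mapsto x^z$ permute $\mathcal A$, so they preserve $\mathcal B$. Let $x$ be one of the idempotents of (C3), and let $y$ commute with $\mathcal A$. Then $y$ commutes with $s-1$ and with $x(s-1)=r_x(s)-1$, so that:
$$xy(s-1)=x(s-1)y=yx(s-1).$$
By (C6) we get $xy=yx$. Thus $x\in\mathcal B$.

By (C1) the set $\bar{\mathcal A}$ commutes with $\mathcal A$, hence with $\mathcal B$. Conjugating by $\tau$, we see that $\bar{\mathcal B}$ commutes with $\mathcal A$, hence with $\mathcal B$. In particular the ring $e\mathcal Be$ preserves the subgroup $L=e\bar eW$. By (C1) again, $\tau$ is the identity on $L$, so each $y\in e\mathcal Be$ agrees with $\bar y$ on $L$. For $x,y\in e\mathcal Be$ and $w\in L$, we get:
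$$xyw=x\bar yw=\bar yxw=yxw.$$
So the image $\Lambda$ of $e\mathcal Be$ in $\End(L)$ is a commutative ring, whose unit is the image of $e$.

The idempotent $c$ commutes with $e$ and $\bar e$, so there is $w\neq0$ in $L$ with $cw=w$. Choose a maximal ideal $\mathfrak m$ of $\Lambda$ containing the annihilator of $w$. Put $K=\Lambda/\mathfrak m$, and let $\varphi(x)$ be the class of $exe$. The first two points and $\varphi(1)=1$ are immediate, and $\varphi(c)=1$ since $(1-c)w=0$. By (C6) we can write $w=\sum_{i=1}^n(s_i-1)w_i$. The product $\prod_i(1+s_i)$ annihilates $w$, and its factors commute with $e$. So $\varphi(s_i)=-1$ for some $i$. Since $K$ has characteristic $3$, this gives $\varphi(s_i-1)=1$.
\endproof

\begin{prop}\label{tiling}
If there is a $\mathcal T$-configuration with $ce\bar e\neq0$, then $\mathcal T$ has a recurring tiling.
\end{prop}
\proof
Take $\varphi$ and $s_0$ as in the lemma. By (C2), the idempotents $p_t^z$ and $c^z$ commute with $u$, $v$ and $e$. So $\varphi$ is a ring homomorphism on the ring they generate, and sends each of them to $0$ or $1$. Apply $\varphi$ to the translates of (C4). We find that $\varphi(c^{(i,0)})=1$ for all $i\geq0$ and, by induction from the origin, that for each $z\in\mathbb N^2$ there is exactly one $t=\theta(z)$ such that $\varphi(p_t^z)=1$. The same equations show that $\theta$ is a tiling.

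Suppose that $\theta(i,0)\neq t_0$ for all $i\geq m$. Write $f_i=f^{(i,0)}$ and $g_i=(c(1-p_{t_0}))^{(i,0)}$. For $i\geq m$ the operator $g_i$ commutes with $u$ and $v$, and $\varphi(g_i)=1$. By (C5) we have $g_i(f_i-e-uf_{i+1}v)=0$. Hence, for $i\geq m$ and $j,l\geq0$:
$$\varphi(v^jf_iu^l)=\varphi(v^jeu^l)+\varphi(v^juf_{i+1}vu^l).$$
Recall that $\varphi(x)=\varphi(exe)$, $eu=0=ve$ and $vu=1$. So the right hand side is $1$ when $j=l=0$, is $0$ when exactly one of $j,l$ is zero, and is $\varphi(v^{j-1}f_{i+1}u^{l-1})$ otherwise. By induction $\varphi(v^jf_mu^l)=\delta_{jl}$. Since $s_0-1$ commutes with $u$ and $e$, we get:
\begin{equation}\label{identity}
\varphi\big(v^j\,f_m(s_0-1)\,u^l\big)=\delta_{jl}\qquad\text{for all }j,l\geq0.
\end{equation}

Now let $J$ be the two-sided ideal of $\mathcal B$ generated by $e$. The elements $h\in H$ such that $h-1\in J$ form a normal subgroup. It contains $r_e(S)$, hence $r_f(S)$ by (C7). So $f(s-1)\in J$ for all $s\in S$. The map $x\mapsto x^{(m,0)}$ preserves $J$ and permutes the operators $s$. Accordingly $f_m(s_0-1)$ is a finite sum $\sum_{\nu=1}^nx_\nu ey_\nu$ with $x_\nu,y_\nu\in\mathcal B$, and (\ref{identity}) becomes:
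$$\delta_{jl}=\sum_{\nu=1}^n\varphi(v^jx_\nu)\,\varphi(y_\nu u^l).$$
Thus the identity matrix of size $n+1$ over $K$ has rank at most $n$, which is absurd. So $\theta$ is recurring.
\endproof

\subsection{Incompleteness}

\begin{theo}\label{main}
The set of kernel-cokernel statements which hold in $Gp$ is $\Pi^1_1$-complete. So is the set of all diagram statements which hold in $Gp$.
\end{theo}
\proof
Both sets are $\Pi^1_1$ by Lemma \ref{upper}. By Lemma \ref{Delta} and Propositions \ref{model} and \ref{tiling}, the statement $\Delta(\mathcal T)$ holds in $Gp$ if and only if $\mathcal T$ has no recurring tiling. Harel's theorem concludes the proof.
\endproof

The normal closures are essential. A statement about finite limits and surjections only is a first order assertion about finitely many groups and homomorphisms, so the true ones are recursively enumerable.

On the other hand, nothing is gained by keeping only the lemmas which groups share with rings and algebras. Call \emph{variety of linear algebras} any variety of modules over a commutative ring equipped with multilinear operations of positive arities; non-unitary rings and Lie algebras are examples.

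\begin{lemma}\label{linear}
Every $\Delta(\mathcal T)$ holds in every variety of linear algebras.
\end{lemma}
\proof
In such a variety the hypotheses give $3W=0$ and $2S=0$, and the additive group of $W\rtimes S$ is $W\oplus S$. So $S=\{x\mid 2x=0\}$ is an ideal, and (C6) forces $W=0$.
\endproof

\begin{coro}\label{incomplete}
Let $\Sigma$ be a recursive, or merely arithmetical, set of first order sentences true in $Gp$. Then there are a countable l.a.c.c. semi-abelian category $\mathbb C$ satisfying $\Sigma$, and a kernel-cokernel statement which holds in $Gp$ and in every variety of linear algebras, but fails in $\mathbb C$. The functors $\mathbb C\rightarrow Gp$ which preserve kernels and cokernels are neither jointly faithful nor jointly conservative.
\end{coro}
\proof
Being semi-abelian is a first order property. So is being l.a.c.c., since it asserts the existence of a couniversal arrow for each map $h$ and each point over its domain. We add these sentences to $\Sigma$. The systems $\mathcal T$ such that $\Delta(\mathcal T)$ is provable from $\Sigma$ form an arithmetical set. It is contained in the set of those such that $\Delta(\mathcal T)$ holds in $Gp$, which is not arithmetical. So some $\Delta(\mathcal T)$ holds in $Gp$ without being provable, and G\"odel's completeness theorem gives a countable model $\mathbb C$ of $\Sigma$ containing a counterexample. A functor to $Gp$ which preserves kernels and cokernels preserves the hypotheses of $\Delta(\mathcal T)$. It therefore sends the non-zero map $ce\bar e$ of this counterexample to zero, and inverts its kernel.
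\endproof

The set $\Sigma$ may contain, for instance, action representability and the existence of centralizers and normalizers.

\section{Locally algebraically cartesian closed context}

We turn to the statements which do follow from algebraic exponentiation. In this section $\mathbb C$ is an l.a.c.c. semi-abelian category.

\subsection{Iterated exponentiation}

Let $\Phi_B$ be the right adjoint of $\Ker:Pt_B\mathbb C\rightarrow\mathbb C$. Let $\LL_BN$ be the kernel of $\Phi_BN$, denoted $\LL(B,N)$ in \cite{BG}, and let $\ell:\LL_BN\rightarrow N$ be the counit. In $Gp$, this is the group of all functions $B\rightarrow N$ with the evaluation at the unit. Any action of $B$ on $X$ has a \emph{coaction} $\xi:X\rightarrow\LL_BX$, given by the unit of the adjunction, and equivariant maps commute with coactions. For any $g:X\rightarrow N$, the map $\LL_B(g)\xi$ is the unique equivariant map $X\rightarrow\LL_BN$ whose composite with $\ell$ is $g$.

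Let $\xi_B,\xi_C$ be the coactions of the two factors of $B\times C$ on $\LL_{B\times C}N$. The map $\pi=\LL_C(\ell)\xi_C:\LL_{B\times C}N\rightarrow\LL_CN$ is $C$-equivariant and satisfies $\ell\pi=\ell$. Moreover:
\begin{equation}\label{BC}
\LL_B(\pi)\,\xi_B:\LL_{B\times C}N\longrightarrow\LL_B\LL_CN\quad\text{is an isomorphism.}
\end{equation}
This is the Beck-Chevalley condition of \cite[Proposition 3.2]{BG}, for the pullback of the split epimorphism $B\times C\rightleftarrows B$ along $0\rightarrow B$, evaluated at $\Phi_CN$. Indeed, the conjugate transformation between the left adjoints is the comparison $C+\Ker P\rightarrow\Ker((B\times C)+_BP)$, for $P$ in $Pt_B\mathbb C$, and it is invertible since $\Ker:Pt_B\mathbb C\rightarrow\mathbb C$ preserves coproducts.

Now fix an object $A$ and write $\LL=\LL_A$.

\begin{prop}\label{sym}
There is a natural automorphism $\gamma$ of $\LL^2$ such that:
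\begin{enumerate}
\item $\gamma\,\LL(\xi_2)\xi_1=\LL(\xi_1)\xi_2$ whenever $\xi_1,\xi_2$ are the coactions of the two factors in an action of $A\times A$;
\item for $k\geq2$, the automorphisms $\gamma_j=\LL^{j-1}\gamma\LL^{k-j-1}$ of $\LL^k$ satisfy $(\gamma_1\cdots\gamma_{k-1})^k=1$.
\end{enumerate}
\end{prop}
\proof
Let $\zeta_1,\dots,\zeta_k$ be the coactions of the factors of $A^k$ on $\LL_{A^k}N$. For an ordering $I=(i_1,\dots,i_k)$ of $\{1,\dots,k\}$, put:
$$\kappa_I=\LL^k(\ell)\,\LL^{k-1}(\zeta_{i_k})\cdots\LL(\zeta_{i_2})\,\zeta_{i_1}:\ \LL_{A^k}N\longrightarrow\LL^kN.$$
This map is natural in $N$, and is the identity when $k=1$. Let $B$ be the factor of index $i_1$ and $C$ the product of the others. Since $\pi$ is $C$-equivariant and $\ell\pi=\ell$, we have $\kappa_I=\LL(\kappa_{(i_2,\dots,i_k)})\LL(\pi)\zeta_{i_1}$. By (\ref{BC}) and induction, every $\kappa_I$ is invertible.

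Put $\gamma=\kappa_{(2,1)}\kappa_{(1,2)}^{-1}$. The coaction $\xi$ of an action of $A\times A$ is equivariant and satisfies $\ell\xi=1$. So $\kappa_{(1,2)}\xi=\LL(\xi_2)\xi_1$ and $\kappa_{(2,1)}\xi=\LL(\xi_1)\xi_2$, which proves the first point. Apply it to $\zeta_{i_j},\zeta_{i_{j+1}}$. With the naturality of $\gamma$, it gives $\gamma_j\kappa_I=\kappa_{I'}$, where $I'$ is obtained by exchanging the entries of $I$ in positions $j$ and $j+1$. So $\gamma_1\cdots\gamma_{k-1}$ rotates $I$ cyclically, and its $k$-th power fixes the isomorphism $\kappa_I$.
\endproof

\subsection{A sequence of consequences}

Let $k\geq3$ be odd. Let $E_k$ be the set of the $2k-2$ \emph{colours} $\lambda_1,\dots,\lambda_k,\rho_1,\dots,\rho_k$, subject to the two identifications $\lambda_1=\rho_1$ and $\lambda_k=\rho_k$. Put $\varepsilon_1=-1$ and $\varepsilon_i=1$ for $1<i<k$.

\begin{defi}\label{Theta}
The statement $\Theta_k$ concerns an object $A$, an abelian object $N$, an action $D_x$ of $A$ on $N\times N$ for each $x\in E_k$, and an action $P_i$ of $A\times A$ on $N^4$ for each $1\leq i<k$. Denote the product projections by $\pi_0,\pi_1,\dots$ The hypotheses are:
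\begin{enumerate}
\item in each split extension $D_x$, the normal closure of $N\times0$ contains $N\times N$;
\item the maps $(\pi_0,\pi_1):P_i\rightarrow D_{\lambda_{i+1}}$ and $(\pi_2,\varepsilon_i\pi_3):P_i\rightarrow D_{\lambda_i}$ are equivariant for the first factor $A$;
\item the maps $(\pi_0,\pi_2):P_i\rightarrow D_{\rho_{i+1}}$ and $(\pi_1,\pi_3):P_i\rightarrow D_{\rho_i}$ are equivariant for the second factor $A$.
\end{enumerate}
The conclusion is $1_N+1_N=0$.
\end{defi}

By Lemma \ref{dict}, this is a kernel-cokernel statement.

\begin{theo}\label{lacc}
Every $\Theta_k$ holds in every l.a.c.c. semi-abelian category, and in particular in $Gp$.
\end{theo}
\proof
The functor $\LL$ preserves finite products, so it restricts to an additive endofunctor of the category of abelian objects. Coactions on powers of $N$ are thus matrices of maps $N\rightarrow\LL N$. Let $\beta_x$ be the entry of the coaction $\xi$ of $D_x$ which goes from the factor $0$ to the factor $1$. For a sequence of colours, put:
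$$\beta_{x_1\dots x_n}=\LL^{n-1}(\beta_{x_1})\cdots\LL(\beta_{x_{n-1}})\,\beta_{x_n}:N\longrightarrow\LL^nN.$$

First, let $g:N\rightarrow Z$ satisfy $\LL(g)\beta_x=0$. The equivariant map $\LL(g\pi_1)\xi$ vanishes on $N\times0$. It underlies a morphism of split extensions, so it is zero by the first hypothesis. Composing with $\ell$, we get $g\pi_1=0$, and $g=0$. By induction on $n$:
\begin{equation}\label{cancel}
\LL^n(g)\,\beta_{x_1\dots x_n}=0\quad\text{implies}\quad g=0.
\end{equation}

Next, let $\xi_1,\xi_2$ be the two coactions in $P_i$. By the other hypotheses, $\xi_1$ is block diagonal for the partition $\{0,1\},\{2,3\}$, with entries $\beta_{\lambda_{i+1}}$ from $0$ to $1$ and $\varepsilon_i\beta_{\lambda_i}$ from $2$ to $3$. Likewise $\xi_2$ is block diagonal for $\{0,2\},\{1,3\}$, with entries $\beta_{\rho_{i+1}}$ from $0$ to $2$ and $\beta_{\rho_i}$ from $1$ to $3$. The entry from $0$ to $3$ in the first point of Proposition \ref{sym} therefore reads:
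$$\gamma\,\beta_{\rho_i\lambda_{i+1}}=\varepsilon_i\,\beta_{\lambda_i\rho_{i+1}}.$$
By naturality, $\gamma_{k-i}$ performs this same replacement, with the same sign, at the positions $i,i+1$ of a sequence of length $k$. For $i=1,\dots,k-1$ in turn, these replacements lead from $w=\lambda_1\dots\lambda_k$ back to itself:
$$w=\rho_1\lambda_2\lambda_3\dots\lambda_k\ \mapsto\ \lambda_1\rho_2\lambda_3\dots\lambda_k\ \mapsto\ \cdots\ \mapsto\ \lambda_1\dots\lambda_{k-1}\rho_k=w.$$
So $\gamma_1\cdots\gamma_{k-1}\,\beta_w=-\beta_w$. Since $k$ is odd, the second point of Proposition \ref{sym} gives $\beta_w=-\beta_w$, that is, $\LL^k(1_N+1_N)\beta_w=0$. We conclude by (\ref{cancel}).
\endproof

\section{Algebraically coherent context}

We shall now construct a variety in which $\Theta_k$ fails, but which satisfies more and more of the lemmas of groups as $k$ grows.

\subsection{The varieties $\mathbb V_k$}

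Since $k\geq3$, the $2k-2$ pairs of colours $(\rho_i,\lambda_{i+1})$ and $(\lambda_i,\rho_{i+1})$, for $1\leq i<k$, are distinct. Call them \emph{admissible}. An object of $\mathbb V_k$ is a pair $(V,M)$ of $\mathbb F_3$-vector spaces, with a linear map $x:V\rightarrow\End(M)$ for each $x\in E_k$, such that for all $v,v',v''\in V$:
\begin{itemize}
\item[(V1)] $\rho_i(v)\lambda_{i+1}(v')=\varepsilon_i\,\lambda_i(v')\rho_{i+1}(v)$ for $1\leq i<k$;
\item[(V2)] $x(v)y(v')=0$ when $(x,y)$ is not admissible;
\item[(V3)] $x(v)y(v')z(v'')=0$ for all colours $x,y,z$.
\end{itemize}
Replacing $(V,M)$ by $V\oplus M$ with its projection on $V$ as an extra operation, we see that $\mathbb V_k$ is equivalent to a variety of linear algebras. So it is semi-abelian. It is locally finite by (V3).

\begin{prop}\label{fails}
The statement $\Theta_k$ fails in $\mathbb V_k$, on a diagram of finite algebras.
\end{prop}
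\proof
Take $A=(\mathbb F_3,0)$ and $N=(0,\mathbb F_3)$, so that $1_N+1_N\neq0$. The middle term of $D_x$ is $(\mathbb F_3,\mathbb F_3^2)$, where $x(1)$ sends $(n_0,n_1)$ to $(0,n_0)$ and the other colours act as zero. The middle term of $P_i$ is $(\mathbb F_3^2,\mathbb F_3^4)$, with bases $a_1,a_2$ and $b_0,\dots,b_3$, the only non-zero values on basis vectors being:
$$\lambda_{i+1}(a_1)b_0=b_1,\quad\lambda_i(a_1)b_2=\varepsilon_ib_3,\quad\rho_{i+1}(a_2)b_0=b_2,\quad\rho_i(a_2)b_1=b_3.$$
The only non-zero composites of two of these operators are $\rho_i(a_2)\lambda_{i+1}(a_1)$ and $\lambda_i(a_1)\rho_{i+1}(a_2)$, which send $b_0$ to $b_3$ and to $\varepsilon_ib_3$. So (V1), (V2) and (V3) hold. The hypotheses of Definition \ref{Theta} are read off these formulas.
\endproof

\subsection{Short words}

The proof of $\Theta_k$ used a sequence of $k$ colours. We show that shorter sequences produce no obstruction.

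A \emph{word} is a finite, possibly empty, sequence of letters $x[n]$, with colours $x\in E_k$ and pairwise distinct \emph{labels} $n\in\mathbb N$. A \emph{forward move} replaces two adjacent letters according to a rule:
$$\rho_i[m]\,\lambda_{i+1}[n]\ \longmapsto\ \lambda_i[n]\,\rho_{i+1}[m]\qquad(1\leq i<k).$$
A \emph{backward move} is the inverse replacement. Both have the \emph{sign} $\varepsilon_i$, and the sign of a sequence of moves is the product of their signs.

\begin{lemma}\label{words}
Suppose a sequence of moves leads from $w\,x[n]$ to $w'\,y[n]$, these words having length less than $k$. Then $x=y$, and some sequence of moves with the same sign leads from $w$ to $w'$.
\end{lemma}
\proof
Take a shortest sequence with the given end points and the given sign. It is enough to show that the label $n$ never moves.

We claim first that the moves of any one label are all forward or all backward. If not, choose a label $m$ and two successive moves $\mu,\mu'$ of $m$ of opposite kinds, with as few moves as possible between them. Each colour occurs exactly once among the left hand sides of the rules, and exactly once among the right hand sides. So $\mu$ and $\mu'$ use the same rule at the same two positions. Between them $m$ stays at one of these positions; let $j$ be the other. If no intermediate move involves the position $j$, then $\mu'$ undoes $\mu$, and deleting both gives a shorter sequence with the same sign. Otherwise, list the moves from $\mu$ to $\mu'$ which involve $j$. There are at least three, and two neighbours in this list have opposite kinds. These are successive moves of the label which occupies $j$ between them, and they are closer than $\mu$ and $\mu'$. In both cases we have a contradiction, and the claim is proved.

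Call \emph{level} of a label the subscript of its current colour. A move leaves the level at each position unchanged, and changes the level and the position of a label by the same amount. Along moves of one kind, the rules show that a label can turn from moving left to moving right only at level $1$, and from moving right to moving left only at level $k$.

Suppose that $n$ moves. It leaves the last position and comes back, so at some time it has level $1$. Its level is therefore always at most its position, and its initial level is less than $k$. At the first move of $n$, another label moves right into the last position and acquires this level. This label must later move left to let $n$ come back. So it turns from right to left at a level less than $k$, which is impossible.
\endproof

Let $R_d$ be the space of finitely supported functions $r$ from words to $\mathbb F_3$ which vanish on the words of length greater than $d$, and which satisfy $r(w')=\varepsilon\, r(w)$ whenever a move of sign $\varepsilon$ leads from $w$ to $w'$. Thus $\mathbb F_3=R_0\subset R_1\subset\cdots$. Define operators on these spaces by $(\partial_{x[n]}r)(w)=r(w\,x[n])$, this value being $0$ when $n$ occurs in $w$. By construction:
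\begin{equation}\label{dual}
\partial_{\rho_i[m]}\partial_{\lambda_{i+1}[n]}=\varepsilon_i\,\partial_{\lambda_i[n]}\partial_{\rho_{i+1}[m]}.
\end{equation}

\begin{coro}\label{lift}
Let $d+1<k$, $r\in R_d$ and $x\in E_k$, and let $n$ be a label which does not occur in the support of $r$. Then there is $r^+\in R_{d+1}$ such that $\partial_{x[n]}r^+=r$ and $\partial_{y[n]}r^+=0$ for $y\neq x$, and whose support involves only $n$ and the labels in the support of $r$.
\end{coro}
\proof
Put $r^+(w^+)=\varepsilon\, r(w)$ when $w$ has length at most $d$ and a sequence of moves of sign $\varepsilon$ leads from $w\,x[n]$ to $w^+$. Put $r^+(w^+)=0$ when there is no such $w$. By Lemma \ref{words} this is well defined, and vanishes on the words $w\,y[n]$ with $y\neq x$.
\endproof

\subsection{A functor to groups}

Let $U$ be the $\mathbb F_3$-vector space with basis $[n]$, $n\in\mathbb N$. Given $X=(V,M)$ in $\mathbb V_k$, we let $V\otimes U$ operate linearly on $M\otimes R_d$ by:
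$$v\otimes[n]\ \longmapsto\ \sum_{x\in E_k}x(v)\otimes\partial_{x[n]}.$$
By (V2), the composite of the operators $v\otimes[m]$ and $v'\otimes[n]$ is:
$$\sum_i\rho_i(v)\lambda_{i+1}(v')\otimes\partial_{\rho_i[m]}\partial_{\lambda_{i+1}[n]}+\sum_i\lambda_i(v)\rho_{i+1}(v')\otimes\partial_{\lambda_i[m]}\partial_{\rho_{i+1}[n]}.$$
By (V1) and (\ref{dual}), exchanging $(v,m)$ and $(v',n)$ exchanges the two sums. So these operators commute. Any product of three of them vanishes by (V3). Accordingly $\exp(\omega)=1+\omega+\omega^2/2$ defines an action of the additive group $V\otimes U$, and we get groups:
$$G_k^d(X)=(M\otimes R_d)\rtimes(V\otimes U).$$
The functors $G_k^0\subset G_k^1\subset\cdots$ from $\mathbb V_k$ to $Gp$ preserve finite limits and surjections, since tensor products over a field are exact.

Now let $\mathcal U$ be a non-principal ultrafilter on an infinite set of odd integers $k\geq3$; ``almost all'' will refer to $\mathcal U$. For a family $X=(X_k)$ with $X_k$ in $\mathbb V_k$, consider the increasing union of ultraproducts:
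$$G(X)=\bigcup_{d\geq0}\ \prod_kG_k^d(X_k)\big/\mathcal U.$$

\begin{prop}\label{transfer}
Let $D=(D_k)$ be a family of diagrams of the same finite shape, with $D_k$ in $\mathbb V_k$. A condition of Definition \ref{stat} is satisfied by the diagram of groups $G(D)$ if and only if it is satisfied by almost all $D_k$.
\end{prop}
\proof
The functor $G$ preserves finite limits and surjections, since ultraproducts and directed unions do. If almost all $f_k$ fail to be injective, or to be surjective, then so does $G(f)$, with a witness already for $d=0$. So $G(f)$ is invertible if and only if almost all $f_k$ are.

Let us show that $G$ preserves binary joins of subobjects. Suppose each $X_k=(V,M)$ is generated by two subalgebras $X'_k=(V',M')$ and $X''_k=(V'',M'')$, where we omit the index $k$. Then $V=V'+V''$. Put $M_0=M'+M''$, and let $M_{j+1}$ be spanned by $M_j$ and the elements $x(v)m$ with $v\in V$ and $m\in M_j$. By (V3) we have $M=M_2$. The subgroup $\Gamma$ generated by $G(X')$ and $G(X'')$ contains the class of any family of elements of $V\otimes U$, and of any family of elements of $M_0\otimes R_d$.

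Suppose that, for every $d$, it contains the classes of the families in $M_j\otimes R_d$. An element of $M_{j+1}\otimes R_d$ is the sum of an element of $M_j\otimes R_d$ and of a finite sum:
$$z=\sum_\nu x_\nu(v_\nu)m_\nu\otimes r_\nu,\qquad m_\nu\in M_j,\ r_\nu\in R_d.$$
For almost all $k$ we have $d+1<k$. Choose then distinct labels $n_\nu$ which occur in none of the supports of these functions. Take $r_\nu^+$ as in Corollary \ref{lift}, for the colour $x_\nu$ and the label $n_\nu$, and put:
$$\omega=\sum_\nu v_\nu\otimes[n_\nu],\qquad y=\sum_\nu m_\nu\otimes r_\nu^+\ \in M_j\otimes R_{d+1}.$$
For $\mu\neq\nu$ the label $n_\mu$ does not occur in the support of $r_\nu^+$. Hence $\omega y=z$ and, the characteristic being $3$:
$$z=\exp(-\omega)y-\exp(\omega)y.$$
This is a group word in $\omega$ and $y$ which does not depend on $k$, so the class of the family of the $z$ lies in $\Gamma$. After two such steps we get $\Gamma=G(X)$.

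The result follows for equations, kernels, pullbacks and jointly strongly epic pairs. Indeed, each of these conditions says that certain comparison maps, built from finite limits, images and joins, are invertible. In $Gp$ and in $\mathbb V_k$ every reflexive relation is a congruence. So $q:Y\rightarrow Q$ is a coequalizer of $f,g:X\rightarrow Y$ if and only if $qf=qg$, the map $q$ is surjective, and its kernel pair is the join of the diagonal and of the image of $(f,g)$. This settles the case of coequalizers, and that of cokernels with $g=0$.
\endproof

\subsection{Absence of a finite basis}

\begin{theo}\label{second}
Any diagram statement which holds in $Gp$ holds in $\mathbb V_k$ for all sufficiently large odd $k$. Consequently, for any finite set of diagram statements true in $Gp$, there is a locally finite semi-abelian variety which satisfies them all, and fails a kernel-cokernel statement true in every l.a.c.c. semi-abelian category.
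\end{theo}
\proof
Suppose a statement has a counterexample $D_k$ in $\mathbb V_k$ for infinitely many $k$. Choose a non-principal ultrafilter on the set of these $k$. By Proposition \ref{transfer}, the diagram $G(D)$ is a counterexample in $Gp$. This proves the first assertion. The second follows from Theorem \ref{lacc} and Proposition \ref{fails}.
\endproof

Algebraic coherence was introduced in \cite{CGV} as the condition which is to local algebraic cartesian closedness what coherence is to local cartesian closedness. Every small coherent category has a conservative coherent functor to a topos. This part of the analogy fails, and no finite set of further diagram statements true in $Gp$ can restore it:

\begin{coro}
For all sufficiently large odd $k$, the variety $\mathbb V_k$ is algebraically coherent, strongly protomodular and peri-abelian. But neither $\mathbb V_k$ nor its category of finite algebras admits a jointly conservative family of functors, preserving kernels and cokernels, to l.a.c.c. semi-abelian categories.
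\end{coro}
\proof
The three properties amount to finitely many diagram statements true in $Gp$. Any functor as above preserves the hypotheses of $\Theta_k$ in the diagram of Proposition \ref{fails}. By Theorem \ref{lacc} it sends the automorphism $1_N+1_N$ to zero, and so it inverts the map $0\rightarrow N$.
\endproof

\begin{thebibliography}{99}

\bibitem{BB} F. Borceux and D. Bourn, \emph{Mal'cev, protomodular, homological and semi-abelian categories}, Kluwer, 2004.

\bibitem{BG} D. Bourn and J.R.A. Gray, \emph{Aspects of algebraic exponentiation}, Bull. Belg. Math. Soc. Simon Stevin 19 (2012).

\bibitem{CGV} A.S. Cigoli, J.R.A. Gray and T. Van der Linden, \emph{Algebraically coherent categories}, Theory Appl. Categ. 30 (2015); arXiv:1409.4219.

\bibitem{DGJRV} K.K. Dayaram, A. Goswami, Z. Janelidze, D. Rodelo and T. Van der Linden, \emph{Homological lemmas for (non-abelian) group-like structures by diagram chasing in a self-dual context}, arXiv:2303.11769.

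\bibitem{Fr} P. Freyd, \emph{Abelian categories}, Harper and Row, 1964.

\bibitem{Fr2} P. Freyd, \emph{Aspects of topoi}, Bull. Austral. Math. Soc. 7 (1972).

\bibitem{GV} X. Garc\'{\i}a-Mart\'{\i}nez and T. Van der Linden, \emph{A characterisation of Lie algebras via algebraic exponentiation}, Adv. Math. 341 (2019); arXiv:1711.00689.

\bibitem{GK} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994).

\bibitem{Gr} J.R.A. Gray, \emph{Algebraic exponentiation in general categories}, Appl. Categ. Structures 20 (2012).

\bibitem{Ha} D. Harel, \emph{Effective transformations on infinite trees, with applications to high undecidability, dominoes, and fairness}, J. ACM 33 (1986). See also \emph{Recurring dominoes: making the highly undecidable highly understandable}, Ann. Discrete Math. 24 (1985).

\bibitem{HRR} C. Hofstadler, C.G. Raab and G. Regensburger, \emph{Universal truth of operator statements via ideal membership}, arXiv:2212.11662.

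\bibitem{Ja} P.-A. Jacqmin, \emph{Embedding theorems in non-abelian categorical algebra}, Ph.D. thesis, Universit\'e catholique de Louvain, 2016.

\bibitem{JJ} P.-A. Jacqmin and Z. Janelidze, \emph{On stability of exactness properties under the pro-completion}, Adv. Math. 377 (2021).

\bibitem{JMT} G. Janelidze, L. M\'arki and W. Tholen, \emph{Semi-abelian categories}, J. Pure Appl. Algebra 168 (2002).

\bibitem{Lu} S. Lubkin, \emph{Imbedding of abelian categories}, Trans. Amer. Math. Soc. 97 (1960).

\bibitem{ML} S. Mac Lane, \emph{Duality for groups}, Bull. Amer. Math. Soc. 56 (1950).

\bibitem{MP} A. Mahboubi and M. Piquerez, \emph{A first order theory of diagram chasing}, arXiv:2311.01790.

\bibitem{Ma} A.I. Mal'cev, \emph{\"Uber die Einbettung von assoziativen Systemen in Gruppen II}, Mat. Sbornik 8 (1940).

\bibitem{St} C. Stewart, \emph{The Mal'tsev condition for groups is not categorical}, arXiv:2610.32399.

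\end{thebibliography}

\end{document}
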